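\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dom}{\mathbb{D}}
\newcommand{\Ug}{\mathrm{U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Low}{\mathbf{L}}
\newcommand{\Fd}{\mathcal{F}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Green}{\mathcal{G}}
\newcommand{\ebase}{\mathfrak{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\CT}{CT}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Green currents for unitary groups from a Gaussian fibre integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
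\KOMAoptions{abstract=on}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Funke and Hofmann that the forms of Kudla type and of Bruinier type on a Shimura variety for $\Ug(p,q)$ are Green currents for the special cycles of codimension $q$. The $dd^c$-equation for the Kudla--Millson form is obtained by integrating the flat heat equation over positive $p$-planes and then changing the sign of the time parameter. The two current equations and the adjointness of the singular theta lift to the Kudla--Millson lift then follow from one Gaussian limit.
\end{abstract}

\tableofcontents

\section{Introduction}

In the Kudla program, a special cycle defines a class in an arithmetic Chow group only after a Green current has been chosen for it. For divisors there are two standard choices. Kudla's \cite{K97} is a sum of exponential integrals. Bruinier's \cite{Br02,BF04} is a singular theta lift in the sense of Borcherds \cite{Bo98}.

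Funke and Hofmann \cite{FH} extended both constructions to the cycles of codimension $q$ for $\Ug(p,q)$. Their proof has two parts. They solve a $dd^c$-equation for the Kudla--Millson form \cite{KM86} by a computation in the Fock model of the Weil representation. They then find the residue along the cycle from a decomposition $G=HAK$, Stokes' theorem on tubes, and the Thom lemma of \cite{KM87}.

A second route to the forms of Kudla type is due to Garcia and Sankaran \cite{GS}. It covers cycles of higher codimension as well, and it rests on the transgression and convergence theorems for superconnections of Bismut, Gillet and Soul\'e \cite{BGS88,Bi90,BGS90}. For orthogonal groups, Branchereau \cite{Bra} recovers the Kudla--Millson form from the Mathai--Quillen formalism, and Christensen \cite{Ch} follows the ideas of Mathai and Quillen to prove current equations for $d$ on hyperbolic manifolds.

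\bigskip

The purpose of this note is to prove the theorem of Funke and Hofmann without any of these tools. Apart from calculus, we use only the transformation law of Siegel theta functions.

Let $L$ be an even Hermitian lattice over an imaginary quadratic field, of signature $(p,q)$ with $p,q>0$, and put $n=p+q$. Let $V=L\otimes_\Z\R$, $Q(x)=(x,x)$ and $G=\Ug(V)$, and let $\Dom$ be the space of negative $q$-planes in $V$. For $x\ne0$ put $\Dom(x)=\{z\in\Dom: z\perp x\}$; this is empty unless $Q(x)>0$. With $L^\sharp$ the dual lattice, $m\in\Q$ and $h\in L^\sharp/L$, set
\[
L_{m,h}=\{\lambda\in L+h:\ Q(\lambda)=m,\ \lambda\neq0\},\qquad
Z(m,h)=\sum_{\lambda\in L_{m,h}}\Dom(\lambda).
\]
Let $\Gamma\subset G$ be an arithmetic group preserving each coset $L+h$. We identify cycles, forms and currents on $X=\Gamma\backslash\Dom$ with $\Gamma$-invariant ones on $\Dom$. Throughout, $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and complex manifolds carry their complex orientation.

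Let $\varphi\in[\mathcal S(V)\otimes\mathcal A^{q,q}(\Dom)]^G$ be the Kudla--Millson form, normalized as in Section~\ref{sec:forms}. For any Schwartz form $\phi$ write $\phi^0(x)=e^{\pi Q(x)}\phi(x)$. Let $\omega$ be the Weil representation and $\Low\in\mathfrak{sl}_2(\C)$ the lowering element. The three theorems below are Theorems 1.1--1.3 of \cite{FH}; see Remark~\ref{rem:signs} for constants and signs.

\begin{theorem}\label{thm:A}
There is a form $\psi\in[\mathcal S(V)\otimes\mathcal A^{q-1,q-1}(\Dom)]^G$ of weight $n-2$ with $\omega(\Low)\varphi=dd^c\psi$. Equivalently,
\begin{equation}\label{eq:trans}
t\frac{\partial}{\partial t}\,\varphi^0(\sqrt t\,x)=dd^c\,\psi^0(\sqrt t\,x)\qquad(t>0).
\end{equation}
\end{theorem}

The new ingredient is the proof of \eqref{eq:trans}. The function $y\mapsto t^ne^{-2\pi tQ(y-x)}$ solves a heat equation on $V$ with time $1/t$. It is unbounded, but it decays on each positive plane $z^\perp$. Integrating the heat equation over these planes gives \eqref{eq:trans} with $-t$ in place of $t$. Both sides are entire in $t$, so the sign does not matter.

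For $w>0$, the Green form of Kudla type is
\[
\Xi^K(m,h,w)=\sum_{\lambda\in L_{m,h}}\Psi^0(\sqrt{2w}\,\lambda),\qquad
\Psi^0(x)=-\int_1^\infty\psi^0(\sqrt t\,x)\,\frac{dt}t .
\]
Next let $f$ be a harmonic weak Maass form of weight $k=2-n$ whose shadow $\xi_kf$ is cuspidal, with holomorphic coefficients $a^+(m,h)$. Its singular theta lift and its cycle are
\[
\Phi(f)=-\int^{\mathrm{reg}}_{\SL_2(\Z)\backslash\mathbb H}f(\tau)\cdot\Theta(\tau,\psi)\,\frac{du\,dv}{v^2},\qquad
Z(f)=\sum_{m>0,\,h}a^+(-m,h)\,Z(m,h);
\]
see Section~\ref{sec:lift} for the notation. For $m>0$, the Green form of Bruinier type is $\Green^B(m,h)=\Phi(F_{m,h})$. Here $F_{m,h}$ is the Hejhal Poincar\'e series, or any other such $f$, with principal part $\frac12e^{-2\pi im\tau}(\ebase_h+\ebase_{-h})$. The main result is the following.

\begin{theorem}\label{thm:B}
The forms $\Xi^K(m,h,w)$ and $\Green^B(m,h)$ are locally integrable, and smooth outside $Z(m,h)$. The form $dd^c\Phi(F_{m,h})$ extends smoothly to $X$, and
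\begin{align}
dd^c[\Xi^K(m,h,w)]+\delta_{Z(m,h)}&=\Bigl[\sum_{\lambda\in L_{m,h}}\varphi^0(\sqrt{2w}\,\lambda)\Bigr],\label{eq:K}\\
dd^c[\Green^B(m,h)]+\delta_{Z(m,h)}&=[dd^c\Phi(F_{m,h})].\label{eq:B}
\end{align}
\end{theorem}

We do not deduce \eqref{eq:B} from \eqref{eq:K} by comparing singularities. It comes together with the adjointness formula, as the limit of an identity between smooth forms.

\begin{theorem}\label{thm:C}
For every $f$ as above, $\Phi(f)$ is locally integrable, and smooth outside the cycles occurring in $Z(f)$. We have
\[
dd^c[\Phi(f)]+\delta_{Z(f)}=[\Lambda(f)],\qquad
\Lambda(f):=\bigl(\Theta(\cdot,\varphi),\xi_kf\bigr)_{\mathrm{Pet}}-a^+(0,0)\,\varphi(0),
\]
and $\Lambda(f)$ is a smooth closed $(q,q)$-form of moderate growth.
\end{theorem}

Several ideas are borrowed. Integrating forms over an incidence variety is the Radon transform of Gelfand, Graev and Shapiro \cite{GGS}. At $x=0$ our integral is a Gaussian version of the formula for Segre forms as direct images \cite{Mo,Di}. Its analogue for definite $V$ is close to the description of Euler forms as Gaussian averages of zero currents by Nicolaescu and Savale \cite{NS}. Obtaining a Green equation by letting $t\to\infty$ in a transgression formula is the method of \cite{BGS90,GS}, also used in \cite{Ch}; here the limit is computed directly. The use of Stokes' theorem in $\tau$ follows \cite{BF04}.

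Funke and Hofmann go on to prove that the differences $\Xi^K-\Green^B$ have a modular generating series, and to compare $\Green^B$ with the forms of Oda and Tsuzuki. We do not revisit these two further results.

\section{The unitary symmetric space}\label{sec:space}

The form $(\cdot,\cdot)$ is linear in its second variable. Fix an orthogonal basis of $V$ with $Q(b_\alpha)=1$ for $1\le\alpha\le p$ and $Q(b_\mu)=-1$ for $p<\mu\le n$. We regard $V$ as a complex manifold by declaring the \emph{antilinear} functions $x_r=(x,b_r)$ to be holomorphic coordinates. The operator
\[
\Delta=\sum_\alpha\frac{\partial^2}{\partial x_\alpha\partial\bar x_\alpha}-\sum_\mu\frac{\partial^2}{\partial x_\mu\partial\bar x_\mu}
\]
commutes with $G$. For $z\in\Dom$ write $x=x_{z^\perp}+x_z$ and $R(x,z)=-Q(x_z)\ge0$. The majorant $(x,x)_z=Q(x)+2R(x,z)$ is positive definite.

Each $z\in\Dom$ has a unique basis of the form
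\[
b_\mu(Z)=b_\mu+\sum_\alpha Z_{\alpha\mu}b_\alpha .
\]
Its Gram matrix is $-H$, where $H=1-Z^*Z$. This identifies $\Dom$ with the domain of $p\times q$ matrices $Z$ with $H>0$. Let $z_0$ be the point $Z=0$, and put $\|x\|^2=(x,x)_{z_0}$.

The tangent space at $z$ is $\Hom(z,z^\perp)$. Given $x\in V$ and a basis $(e_\mu)$ of $z$ that is orthonormal for $-(\cdot,\cdot)$, define $(1,0)$-covectors $\theta_\mu(x)\colon A\mapsto(x,Ae_\mu)$. Put
\[
\Omega(x)=i\sum_\mu\theta_\mu(x)\wedge\overline{\theta_\mu(x)},\qquad P_j(x)=\frac{\Omega(x)^j}{j!}.
\]
These forms do not depend on the basis, so they are smooth in $z$ and $G$-invariant. At each $z$, the form $P_j(x)$ is a homogeneous polynomial of degree $2j$ in $x_{z^\perp}$. At $z_0$ we may take $\theta_\mu(x)=\sum_\alpha x_\alpha\,dZ_{\alpha\mu}$.

\section{Schwartz forms}

\subsection{The forms $\varphi$ and $\psi$}\label{sec:forms}

Let $\varphi_0(x)=e^{-\pi(x,x)_z}$, and define $G$-invariant Schwartz forms
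\begin{equation}\label{eq:def}
\varphi_j=\bigl(e^{-\Delta/2\pi}P_j\bigr)\varphi_0,\qquad \varphi=\varphi_q,\qquad \psi=-\varphi_{q-1}.
\end{equation}

We first check that these are the forms of \cite{KM86,FH}. Work at $z_0$ and put $D_\alpha=x_\alpha-\frac1\pi\frac{\partial}{\partial\bar x_\alpha}$. Since $e^{-\Delta/2\pi}x_\alpha=(x_\alpha-\frac1{2\pi}\frac{\partial}{\partial\bar x_\alpha})e^{-\Delta/2\pi}$, the map $P\mapsto(e^{-\Delta/2\pi}P)\varphi_0$ turns multiplication by $x_\alpha$ and $\bar x_\alpha$ into $\frac12D_\alpha$ and $\frac12\bar D_\alpha$. Hence
\begin{equation}\label{eq:howe}
\varphi_j=\frac1{4^j}\sum_{\mu_1<\dots<\mu_j}\ \sum_{\underline\alpha,\underline\beta}\
\Bigl(\prod_{l=1}^jD_{\alpha_l}\bar D_{\beta_l}\Bigr)\varphi_0\ \otimes\ \bigwedge_{l=1}^j i\,dZ_{\alpha_l\mu_l}\wedge d\bar Z_{\beta_l\mu_l}.
\end{equation}
For $j=q$ and $j=q-1$ these are, up to constant factors, the formulas that define $\varphi_{KM}$ and $\psi$ in \cite[\S\S3.2--3.3]{FH}.

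Let $\mathcal E$ be the Euler operator on the real vector space $V$. In the Weil representation, the matrices
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$
act by $\mathcal E+n$, $\pi iQ$, $i\Delta/\pi$. The weight is therefore the eigenvalue of $N=\pi Q-\Delta/\pi$, and
$\Low=\frac12\left(\begin{smallmatrix}1&-i\\-i&-1\end{smallmatrix}\right)$ acts by $\frac12(\mathcal E+2\pi Q+n-N)$.

\begin{lemma}\label{lem:weight}
The forms $\varphi$ and $\psi$ have weights $n$ and $n-2$. The equation $\omega(\Low)\varphi=dd^c\psi$ is equivalent to \eqref{eq:trans}.
\end{lemma}

\begin{proof}
We have $N\varphi_0=(p-q)\varphi_0$, $[N,D_\alpha]=D_\alpha$ and $[N,\bar D_\alpha]=\bar D_\alpha$. By \eqref{eq:howe}, $\varphi_j$ has weight $p-q+2j$. In particular $N\varphi=n\varphi$, so $(\omega(\Low)\varphi)^0=\frac12\mathcal E\varphi^0$. Evaluate this at $\sqrt t\,x$.
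\end{proof}

\subsection{The fibre integral}

Fix $x\in V$ and write $R=R(x,z)$. For \emph{every} real $t$ put
\begin{equation}\label{eq:A}
A_j(t)=e^{-2\pi tR}\sum_{l=0}^j\frac{t^{j-l}}{l!}\Bigl(\frac{-\Delta}{2\pi}\Bigr)^lP_j(x).
\end{equation}
Since $\Delta^lP_j$ is homogeneous of degree $2(j-l)$, we have $A_j(t)=\varphi_j^0(\sqrt t\,x)$ for $t>0$. We now interpret $A_j$ on the negative axis.

The variety $E=\{(y,z)\in V\times\Dom: y\perp z\}$ is given by the equations
\begin{equation}\label{eq:E}
y_\mu=-\sum_\alpha y_\alpha Z_{\alpha\mu}.
\end{equation}
Thus $E\simeq\C^p\times\Dom$, and the projection $E\to V$ is holomorphic. For a form $\gamma$ on $V$, let $\Rad\gamma$ be the form on $\Dom$ obtained by pulling $\gamma$ back to $E$ and integrating over the fibres $z^\perp\simeq\C^p$. We apply this, for $t>0$, to
\[
\gamma_r(t)=e^{-2\pi tQ(y-x)}\,\frac{(t\sigma)^r}{r!},\qquad
\sigma=i\sum_\alpha dy_\alpha\wedge d\bar y_\alpha-i\sum_\mu dy_\mu\wedge d\bar y_\mu .
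\]
Since $Q$ is positive definite on $z^\perp$, the integrands and their derivatives decay rapidly along the fibres, locally uniformly in $(t,z)$. So we may differentiate under the integral sign, and derivatives along the fibres integrate to zero. Hence $\Rad$ commutes with $\partial/\partial t$, $\partial$ and $\bar\partial$ on these forms and their derivatives.

\begin{proposition}\label{prop:radon}
For $t>0$ and $0\le j\le q$ we have $\Rad\gamma_{p+j}(t)=A_j(-t)$.
\end{proposition}

\begin{proof}
Both sides are $G$-invariant as functions of $(x,z)$, because $\sigma=2\pi\,dd^cQ$. So it suffices to compare them at $z_0$. On the fibre over $z_0$, \eqref{eq:E} gives $y_\mu=0$ and $dy_\mu=-\theta_\mu(y)$. Hence, with $x_+=x_{z_0^\perp}$,
\[
Q(y-x)=\|y-x_+\|^2-R,\qquad \sigma=i\sum_\alpha dy_\alpha\wedge d\bar y_\alpha-\Omega(y).
\]
The part of $\sigma^{p+j}/(p+j)!$ of top degree along the fibre is $(-1)^jP_j(y)\,2^p\,dy$, where $dy$ is Lebesgue measure on $\C^p$. Therefore
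\[
\Rad\gamma_{p+j}(t)=e^{2\pi tR}\,(-t)^j\int_{\C^p}P_j(y)\,(2t)^pe^{-2\pi t\|y-x_+\|^2}dy .
\]
The integral is the convolution of a polynomial with the heat kernel of $\C^p$, so it equals $(e^{\Delta/2\pi t}P_j)(x)$. By \eqref{eq:A}, the right-hand side is $A_j(-t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Every smooth function $g$ on $V$ satisfies
\[
dd^cg\wedge\frac{\sigma^{n-1}}{(n-1)!}=\frac{\Delta g}{2\pi}\,\frac{\sigma^n}{n!}.
\]
For $g=e^{-2\pi tQ(y-x)}$ we have $\Delta g/2\pi=-t\,(n-2\pi tQ(y-x))\,g$. This gives the heat equation
\[
t\frac{\partial}{\partial t}\gamma_n(t)+dd^c\gamma_{n-1}(t)=0 .
\]
Apply $\Rad$ and note that $t\,\partial/\partial t$ is unchanged by $t\mapsto-t$. By Proposition~\ref{prop:radon},
\[
t\frac{\partial}{\partial t}A_q(t)+dd^cA_{q-1}(t)=0\qquad\text{for }t<0 .
\]
At each point of $\Dom$ the left-hand side is $e^{-2\pi tR}$ times a polynomial in $t$. So it vanishes for $t>0$ too, which is \eqref{eq:trans}. Lemma~\ref{lem:weight} gives the rest.
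\end{proof}

The form $\gamma_n(t)$ has top degree on $V$, so $d\gamma_n(t)=0$. The same argument therefore shows that $\varphi$ is closed.

\section{The Green form of Kudla type}

\subsection{A Gaussian limit}

\begin{proposition}\label{prop:limit}
Let $x\neq0$. As $t\to\infty$, we have $\psi^0(\sqrt t\,x)=O(1/t)$ in $L^1_{\mathrm{loc}}(\Dom)$, and $[\varphi^0(\sqrt t\,x)]\to\delta_{\Dom(x)}$ as currents.
\end{proposition}

\begin{proof}
If $Q(x)\le0$, then $R>0$ on $\Dom$, and both forms decay exponentially on compact sets. Otherwise we may assume $x=b_1$, by $G$-invariance and after rescaling $t$. Let $\zeta\in\C^q$ be the first row of $Z$. Then $(x,b_\mu(Z))=\zeta_\mu$ and $\Dom(x)=\{\zeta=0\}$. Use the orthonormal basis $e_\mu=\sum_\nu b_\nu(Z)(H^{-1/2})_{\nu\mu}$ of $z$. Since $H\le1$,
\[
R=|\zeta H^{-1/2}|^2\ge|\zeta|^2 .
\]
So $e^{-2\pi tR}=O(t^{-q})$ in $L^1_{\mathrm{loc}}$. By \eqref{eq:A} this proves the first claim, and it shows that
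\[
\varphi^0(\sqrt t\,x)=t^qe^{-2\pi tR}P_q(x)+O(1/t)\qquad\text{in }L^1_{\mathrm{loc}}.
\]

At a point of $\Dom(x)$ we have $x\in z^\perp$, so the row vector $(\theta_\mu(x))$ is $d\zeta\,H^{-1/2}$. Hence $P_q(x)=\det(H)^{-1}\bigwedge_\mu i\,d\zeta_\mu\wedge d\bar\zeta_\mu$ there. Now let $\eta$ be a test form, and substitute $\zeta/\sqrt t$ for $\zeta$ in $\int_\Dom\eta\wedge t^qe^{-2\pi tR}P_q(x)$. The Jacobian cancels $t^q$. The new integrand is $O(e^{-2\pi|\zeta|^2})$, with bounded support in the other variables. By dominated convergence the integral tends to
\[
\int_{\Dom(x)}\eta\cdot\int_{\C^q}e^{-2\pi|\zeta H^{-1/2}|^2}\det(H)^{-1}\bigwedge_\mu i\,d\zeta_\mu\wedge d\bar\zeta_\mu ,
\]
where $H$ is now evaluated on $\Dom(x)$. The inner integral is $1$.
\end{proof}

\subsection{The current equation}

For $\phi\in\{\varphi,\psi\}$ and $v>0$ put $\phi^0(m,h,v)=\sum_{\lambda\in L_{m,h}}\phi^0(\sqrt{2v}\,\lambda)$. Call a family of forms \emph{negligible} on an open set if, on each compact subset, each of its $z$-derivatives of order $\ge0$ is $O(e^{-\epsilon v})$ as $v\to\infty$, for some $\epsilon>0$.

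\begin{corollary}\label{cor:sum}
The series $\phi^0(m,h,v)$ converge locally uniformly with all derivatives, and they are negligible outside $Z(m,h)$. As $v\to\infty$,
\[
\psi^0(m,h,v)=O(1/v)\ \text{ in }L^1_{\mathrm{loc}},\qquad [\varphi^0(m,h,v)]\to\delta_{Z(m,h)}.
\]
\end{corollary}

\begin{proof}
Let $C\subset\Dom$ be compact. There is a $c>0$ such that all but finitely many $\lambda\in L_{m,h}$ satisfy $2R(\lambda,z)=(\lambda,\lambda)_z-m\ge c\|\lambda\|^2$ on $C$. By \eqref{eq:A}, their terms and the derivatives of these are bounded by a polynomial in $v$ and $\|\lambda\|$ times $e^{-2\pi cv\|\lambda\|^2}$. So they contribute $O(e^{-\epsilon v})$ in total. Each of the remaining terms is negligible outside $\Dom(\lambda)$, and Proposition~\ref{prop:limit} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} for $\Xi^K$]
By Corollary~\ref{cor:sum}, the smooth forms
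\[
\Xi_T=-\int_w^T\psi^0(m,h,v)\,\frac{dv}v
\]
converge to $\Xi^K(m,h,w)$ as $T\to\infty$, both in $L^1_{\mathrm{loc}}(\Dom)$ and in $C^\infty$ outside $Z(m,h)$. By \eqref{eq:trans},
\[
dd^c\,\Xi_T+\varphi^0(m,h,T)=\varphi^0(m,h,w).
\]
Since $dd^c$ is continuous on currents, letting $T\to\infty$ gives \eqref{eq:K}.
\end{proof}

\section{The singular theta lift}\label{sec:lift}

\subsection{Theta series and weak Maass forms}

Write $\tau=u+iv\in\mathbb H$ and $e(\tau)=e^{2\pi i\tau}$. Let $\rho_L$ be the Weil representation of $\SL_2(\Z)$ on $\C[L^\sharp/L]$, with standard basis $(\ebase_h)$. We use the following case of the theta transformation law \cite[Theorem~4.1]{Bo98}. If $P$ is a homogeneous polynomial of degree $2j$ in $x_{z^\perp}$ and $\phi=(e^{-\Delta/2\pi}P)\varphi_0$, then
\[
\Theta(\tau,\phi)=v^{q-j}\sum_h\sum_{\lambda\in L+h}\phi^0(\sqrt{2v}\,\lambda)\,e(Q(\lambda)\tau)\,\ebase_h
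\]
transforms with weight $p-q+2j$ under $\rho_L$. By \eqref{eq:def}, this applies to $\varphi$ and $\psi$. On $\mathbb H$ the lowering operator is $\Low=-2iv^2\partial/\partial\bar\tau$, and \eqref{eq:trans} gives
\begin{equation}\label{eq:LTheta}
\Low\,\Theta(\tau,\varphi)=dd^c\,\Theta(\tau,\psi).
\end{equation}

Let $\Fd$ be the standard fundamental domain for $\SL_2(\Z)$, and let $\Fd_T$ be its part with $v\le T$. For $\tau\in\Fd$ and $z=gz_0$ with $g\in G$, the summand indexed by $\lambda$ has invariant norm $|\phi(\sqrt{2v}\,g^{-1}\lambda,z_0)|=O(e^{-\|\lambda\|^2/\|g\|^2})$. Hence
\begin{equation}\label{eq:growth}
\Theta(\tau,\varphi),\ \ v^{-1}\Theta(\tau,\psi)\ =\ O(\|g\|^{2n})\qquad\text{uniformly for }\tau\in\Fd .
\end{equation}
The same bound holds for their covariant derivatives in $z$, since those of $\phi$ are again $G$-invariant and of the form polynomial times Gaussian.

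Let $f$ be as in Theorem~\ref{thm:C}, and put $a_0=a^+(0,0)$. We need three of its basic properties \cite[\S3]{BF04}. It transforms with weight $k=2-n$ under the dual of $\rho_L$. Its shadow $\xi_kf=v^{-n}\overline{\Low f}$ is a cusp form. Finally, as $v\to\infty$,
\[
f(\tau)=\sum_{m\ge0,\,h}a^+(-m,h)\,e(-m\tau)\,\ebase_h+O(e^{-\epsilon v}),
\]
where the sum is finite and $m\equiv Q(h)\bmod\Z$.

Write $f\cdot\Theta=\sum_hf_h\Theta_h$ and $\phi^0(f,v)=\sum_{m\ge0,h}a^+(-m,h)\,\phi^0(m,h,v)$. Insert the expansion of $f$ and use \eqref{eq:growth} for its remainder. Up to terms that are negligible on all of $\Dom$, we get
\begin{align}
\int_{-1/2}^{1/2}f\cdot\Theta(\tau,\varphi)\,du&\equiv a_0\varphi(0)+\varphi^0(f,v),\label{eq:ctphi}\\
\frac1v\int_{-1/2}^{1/2}f\cdot\Theta(\tau,\psi)\,du&\equiv a_0\psi(0)+\psi^0(f,v).\label{eq:ctpsi}
\end{align}

\subsection{The current equation and adjointness}

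As in \cite{Bo98,FH}, the regularized integral is the constant term at $s=0$ of a meromorphic continuation from $\operatorname{Re}s\gg0$:
\[
\Phi(f)=-\CT_{s=0}\ \lim_{T\to\infty}\int_{\Fd_T}f\cdot\Theta(\tau,\psi)\,v^{-s}\,\frac{du\,dv}{v^2}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $T\ge1$ consider the smooth form
\[
\Phi_T=a_0\psi(0)\log T-\int_{\Fd_T}f\cdot\Theta(\tau,\psi)\,\frac{du\,dv}{v^2}.
\]
By \eqref{eq:ctpsi} we have $\Phi_T=\Phi_1-\int_1^T(\psi^0(f,v)+r(v))\,dv/v$ with $r$ negligible on $\Dom$. By Corollary~\ref{cor:sum}, $\Phi_T$ converges in $L^1_{\mathrm{loc}}(\Dom)$, and in $C^\infty$ outside the cycles occurring in $Z(f)$. The limit is $\Phi(f)$. Indeed, outside these cycles the only term of \eqref{eq:ctpsi} that does not decay exponentially is $a_0\psi(0)$, and $\int_1^\infty v^{-s-1}dv=1/s$ has constant term zero.

Equation \eqref{eq:trans} at $x=0$ says that $dd^c\psi(0)=0$. Put $F=f\cdot\Theta(\tau,\varphi)$. By \eqref{eq:LTheta} and the product rule,
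\[
dd^c\Phi_T+\int_{\Fd_T}\Low F\,\frac{du\,dv}{v^2}=\int_{\Fd_T}\Low f\cdot\Theta(\tau,\varphi)\,\frac{du\,dv}{v^2}.
\]
The form $F\,d\tau$ is $\SL_2(\Z)$-invariant, and $d(F\,d\tau)=-\Low F\,du\,dv/v^2$. So in Stokes' theorem on $\Fd_T$ only the top edge contributes, and we obtain
\[
dd^c\Phi_T+\int_{-1/2}^{1/2}F(u+iT)\,du=\int_{\Fd_T}\Theta(\tau,\varphi)\cdot\overline{\xi_kf}\;v^n\,\frac{du\,dv}{v^2}.
\]

Now let $T\to\infty$. The first term tends to $dd^c[\Phi(f)]$. The second tends to $[a_0\varphi(0)]+\delta_{Z(f)}$, by \eqref{eq:ctphi} and Corollary~\ref{cor:sum}. The right-hand side tends to the Petersson product $(\Theta(\cdot,\varphi),\xi_kf)_{\mathrm{Pet}}$. By \eqref{eq:growth} and the decay of $\xi_kf$, this last convergence holds in $C^\infty(\Dom)$ and the limit has moderate growth. Finally, $\Lambda(f)$ is closed because $\varphi$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} for $\Green^B$]
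Since $Z(m,-h)=Z(m,h)$, we have $Z(F_{m,h})=Z(m,h)$. Outside this cycle, Theorem~\ref{thm:C} says that $dd^c\Phi(F_{m,h})=\Lambda(F_{m,h})$. So $dd^c\Phi(F_{m,h})$ extends smoothly, and Theorem~\ref{thm:C} becomes \eqref{eq:B}.
\end{proof}

\begin{remark}\label{rem:signs}
We have scaled $\varphi$ and $\psi$ so that the delta currents have coefficient $1$. By \eqref{eq:howe}, the form $\varphi_{KM}$ of \cite{FH} is $(-i)^q(-1)^{q(q-1)/2}\varphi$. This accounts for the coefficient $(-i)^q$ there, the remaining sign being a choice of orientation of the normal bundle. For $m=0$, the conventions of \cite{FH} add the term of $\lambda=0$ to both sides of \eqref{eq:K}.

Two signs differ from the statements in the arXiv version of \cite{FH}. First, we include a minus sign in the definition of $\Phi$. Without it the lift has the singularities of $-\Xi^K$, as is also found in \cite[\S5.3]{FH}. Second, the term $a_0\varphi(0)$ enters $\Lambda(f)$ with a minus sign. For $q=1$ the form $\varphi(0)$ is negative, so this sign agrees with the Poincar\'e--Lelong formula for a Borcherds product of positive weight.
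\end{remark}

\end{document}
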